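\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\capc}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[An exact criterion for Hausdorff continuity of capacity]{An exact criterion and sharp rates\\ for Hausdorff continuity of capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

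\begin{document}

\begin{abstract}
Kalmykov and Kovalev proved that the logarithmic capacities of $\alpha_n$-uniformly perfect sets within Hausdorff distance $d_n\to0$ of a compact set $E$ tend to $\capc E$ if $\log(1/\alpha_n)=O(\log(1/d_n))$. For every $E\subset\R^m$ of positive capacity, we replace this condition by one that is necessary and sufficient, and we do the same for Riesz capacities. In particular, $d_n\log(1/\alpha_n)\to0$ suffices for every continuum. For rectifiable curves we compute the largest loss of capacity at the threshold. In the plane we find the rate of convergence up to absolute constants, and we express the optimal H\"older exponent of capacity on continua through the universal integral means spectrum.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A small perturbation in the Hausdorff distance $d_H$ can destroy the capacity of a compact set, unless the perturbed set is required to be thick. Aseev~\cite{Aseev} and Aseev and Lazareva~\cite{AL} showed that uniform perfectness with a fixed constant prevents this. Kalmykov and Kovalev~\cite{KK1,KK} let the constant degenerate, and in~\cite{KK} they found the fastest degeneration that is permitted for all limit sets simultaneously. Here we determine the degeneration permitted for each individual limit set, and then measure how much capacity can be lost.

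\begin{definition}
A compact set $F\subset\R^m$ containing at least two points is \emph{$\alpha$-uniformly perfect} if for all $a\in F$ and $0<r\le\diam F$ there is $b\in F$ with $\alpha r\le|a-b|\le r$. The family of all such $F$ with $d_H(F,E)\le d$ is denoted by $\U(E,\alpha,d)$.
\end{definition}

We always assume $0<\alpha\le1/2$ and write $A=\log(1/\alpha)$, $A_n=\log(1/\alpha_n)$. Let $\Prob(F)$ denote the Borel probability measures on $F$, and put
\[
 k(x)=\log\frac1{|x|},\qquad I(\mu)=\iint k(x-y)\,d\mu(x)\,d\mu(y),\qquad
 V(F)=\inf_{\Prob(F)}I,\qquad \capc F=e^{-V(F)}.
\]
If $\capc E=0$, capacity is continuous at $E$ by upper semicontinuity. If $\capc E>0$, the quantity of interest is
\[
 M_E(\alpha,d)=\sup\bigl\{|\log\capc F-\log\capc E|\colon F\in\U(E,\alpha,d)\bigr\},
 \qquad\sup\varnothing=0 .
\]

Let $d_n\to0$. The main theorem of~\cite{KK} says that $M_E(\alpha_n,d_n)\to0$ if $A_n=O(\log(1/d_n))$. Specially constructed Cantor sets show that no larger order of growth works for all $E$ \cite[Theorem 1.3]{KK}, whereas for a circle or a segment the exponentially weaker condition $d_nA_n\to0$ is enough \cite[Corollary 3.2]{KK}. The threshold for a given $E$ turns out to be the number of well separated points that can approximate its transfinite diameter. A set is \emph{$d$-separated} if its distinct points are at distance at least $d$.

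\begin{definition}\label{def-N}
For $d,\epsilon>0$, let $N_E(d,\epsilon)$ be the largest $N\ge2$ for which $E$ contains a $d$-separated set of $N$ points $x_1,\dots,x_N$ with
\[
 \frac1{N(N-1)}\sum_{i\ne j}k(x_i-x_j)\le V(E)+\epsilon .
\]
If there is no such $N$, let $N_E(d,\epsilon)=1$.
\end{definition}

\begin{theorem}\label{thm-main}
Let $E\subset\R^m$ be compact with $\capc E>0$, and let $d_n\to0$. Then $M_E(\alpha_n,d_n)\to0$ if and only if
\begin{equation}\label{eq-crit}
 A_n=o\bigl(N_E(d_n,\epsilon)\bigr)\qquad\text{for every }\epsilon>0 .
\end{equation}
\end{theorem}

One always has $\log(1/d)=o(N_E(d,\epsilon))$, see~\eqref{eq-base}, so Theorem~\ref{thm-main} contains \cite[Theorem 1.2]{KK}. For familiar sets $N_E$ grows like a power of $1/d$.

\begin{corollary}\label{cor-main}
Let $d_n\to0$.
\begin{enumerate}
\item[(a)] If $E\subset\R^m$ is a nondegenerate continuum, then $d_nA_n\to0$ implies $M_E(\alpha_n,d_n)\to0$. The converse holds if $E$ has finite length.
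\item[(b)] If $E\subset\R^m$ is compact and Ahlfors $q$-regular, $0<q\le m$, then $M_E(\alpha_n,d_n)\to0$ if and only if $d_n^qA_n\to0$.
\end{enumerate}
\end{corollary}

For curves, the loss of capacity at the threshold can be computed exactly.

\begin{theorem}\label{thm-curve}
Let $E\subset\R^m$ be a rectifiable Jordan arc or Jordan curve. If $d_n\to0$ and $d_nA_n\to\lambda\in(0,\infty)$, then
\begin{equation}\label{eq-curve}
 \lim_{n\to\infty}\ \sup_{F\in\U(E,\alpha_n,d_n)}V(F)
 =\inf_f\Bigl(I(f\,ds)+4\lambda\int_Ef^2\,ds\Bigr),
\end{equation}
where $f$ ranges over the probability densities with respect to arclength on $E$.
\end{theorem}

Thus the least limiting capacity for the unit circle is $e^{-2\lambda/\pi}$. The equally spaced arcs of \cite[Section 3]{KK} give $e^{-\lambda/\pi}$.

In the plane we can find the size of $M_E$ for an arbitrary set $E$. Let $E^d=\{z\colon\dist(z,E)\le d\}$ and define the nonnegative quantities
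\[
 \Delta_E(d)=V(E)-V(E^d),\qquad
 J_E(\alpha,d)=\inf_f\Bigl(I(f)+Ad^2\int f^2\Bigr)-V(E^d),
\]
where $f$ now ranges over the probability densities on $E^d$ with respect to area.

\begin{theorem}\label{thm-rate}
There is an absolute constant $C$ with the following property. If $E\subset\C$ is compact, $\capc E>0$, and $0<3d\le\diam E$, then
\[
 M_E(\alpha,d)\le C\bigl(\Delta_E(d)+J_E(\alpha,d)\bigr).
\]
If in addition $\alpha\le10^{-4}$ and $\U(E,\sqrt\alpha,d)\ne\varnothing$, then $M_E(\alpha,d)\ge C^{-1}\bigl(\Delta_E(d)+J_E(\alpha,d)\bigr)$.
\end{theorem}

A lower bound clearly needs some nonemptiness assumption. The one above holds, with $E^d$ as a member of the family, if $E$ is connected or if $\sqrt\alpha\le d/(2\diam E)$.

For continua there is a power bound that is uniform in $E$. Let $\mathcal S$ be the class of univalent functions on the unit disk $\D$ with $\phi(0)=0$, $\phi'(0)=1$. The universal integral means spectrum is
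\[
 \mathcal B(t)=\sup_{\phi\in\mathcal S}\beta_\phi(t),\qquad
 \beta_\phi(t)=\limsup_{r\to1}\frac{\log\int_0^{2\pi}|\phi'(re^{iu})|^t\,du}{\log(1/(1-r))}.
\]
On $[0,\infty)$ the function $\theta\mapsto\mathcal B(-\theta)$ is convex and lies between $0$ and $\theta$. Hence it is continuous and nondecreasing, and there is a unique $\theta_*>0$ with
\[
 \theta_*+\mathcal B(-\theta_*)=1 .
\]

\begin{theorem}\label{thm-holder}
If $0<\theta<\theta_*$, then every continuum $E\subset\C$ of diameter $1$ satisfies
\[
 M_E(\alpha,d)\le C_\theta\,(dA)^\theta\qquad\text{whenever }dA\le1/48,
\]
where $C_\theta$ depends only on $\theta$. If $\theta>\theta_*$, there is a continuum $E$ of diameter $1$ for which $\log\capc E^d-\log\capc E$ is not $O(d^\theta)$ as $d\to0$.
\end{theorem}

Continua are $\frac12$-uniformly perfect, so $\theta_*$ is the critical H\"older exponent of capacity on planar continua. The usual argument, based on the square root bound for Green functions, gives the exponent $1/2$; see for example \cite[Appendix B]{Bertola}. Building on~\cite{OpenAI}, Binder, Ivrii, Prause and Smirnov~\cite{BIPS} recently proved that $\mathcal B(-\theta)\le\theta^2/4$ for $0\le\theta\le2$. Kayumov~\cite{Kayumov} proved that $\mathcal B(-1)\ge0.127$. Therefore
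\[
 0.828<2\sqrt2-2\le\theta_*<1 .
\]
These two results are used only for this numerical bound. We do not determine the value of $\theta_*$ or decide the case $\theta=\theta_*$.

The sufficiency part of Theorem~\ref{thm-main} is proved in Section~\ref{sec-transfer} by adapting the energy transfer of \cite[Theorem 2.2]{KK} to measures that vary with $n$. A related redistribution of measures on an interval was used by Kleptsyn and Quintino~\cite{KQ}. Necessity is proved in Section~\ref{sec-nec}, and Corollary~\ref{cor-main} and Theorem~\ref{thm-curve} in Section~\ref{sec-curves}. The quadratic terms in~\eqref{eq-curve} and in $J_E$ are analogous to the extra term in the homogenization of perforated domains~\cite{CM}. Section~\ref{sec-plane} contains the planar results; the link between integral means and the scaling of harmonic measure that underlies Theorem~\ref{thm-holder} is developed in~\cite{Makarov}. Section~\ref{sec-riesz} gives the criterion for Riesz capacities.

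\section{Energy transfer from separated sets}\label{sec-transfer}

The general statements of this section, as well as Propositions~\ref{prop-nec} and~\ref{prop-reg}, hold for each of the kernels
\[
 k(x)=\log\frac1{|x|}\quad(s=0),\qquad k(x)=|x|^{-s}\quad(0<s<m),
\]
with $I$, $V$ and $N_E$ defined in terms of $k$. We write $I(\mu,\nu)$ for the mutual energy and $k(r)$ for the value of $k$ at distance $r$. Fix a compact set $E$ with $V(E)<\infty$. When $s=0$, our statements are invariant under dilations, and in Sections~\ref{sec-transfer}--\ref{sec-curves} we assume $\diam E\le1/2$. Then $k(x-y)\ge0$ for $x,y$ near $E$.

We use three known facts. The first two are
\begin{gather}
 2I(\mu,\nu)\le I(\mu)+I(\nu)\qquad\text{for compactly supported probability measures},\label{eq-pd}\\
 \liminf_n V(F_n)\ge V(E)\qquad\text{if }d_H(F_n,E)\to0;\label{eq-usc}
\end{gather}
see \cite[Section 4.4]{BHS} and \cite[Section 2]{KK}. The third is Pommerenke's estimate~\cite{Pommerenke}, proved in all dimensions in \cite[Lemma 2.4]{KK}: if $s=0$ and $F$ is $\alpha$-uniformly perfect, then
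\begin{equation}\label{eq-pomm}
 V\bigl(F\cap\oB(a,r)\bigr)\le2A+\log\frac{32}r,\qquad a\in F,\quad0<r\le\diam F .
\end{equation}

For $\mu\in\Prob(E)$ let
\[
 Q_\mu(r)=(\mu\times\mu)\{|x-y|<r\},\qquad
 I_{\ge r}(\mu)=\iint_{|x-y|\ge r}k(x-y)\,d\mu(x)\,d\mu(y).
\]
We have $I_{\ge r}(\mu)\ge\iint\min(k,L)\,d\mu\,d\mu-LQ_\mu(r)$ for every $L>0$. Consequently,
\begin{equation}\label{eq-lsc}
 \liminf_n I_{\ge r_n}(\mu_n)\ge I(\mu)\qquad\text{if $\mu_n\to\mu$ weakly and $Q_{\mu_n}(r_n)\to0$.}
\end{equation}

The first lemma produces separated sets from measures by random sampling and deletion.

\begin{lemma}\label{lem-sample}
Let $d_n\to0$, $W_n\ge1$, and $\epsilon>0$. If there are $\mu_n\in\Prob(E)$ with
\[
 W_nQ_{\mu_n}(d_n)\to0\qquad\text{and}\qquad\limsup_nI_{\ge d_n}(\mu_n)<V(E)+\epsilon,
\]
then $W_n=o(N_E(d_n,\epsilon))$.
\end{lemma}

\begin{proof}
Let $q_n=Q_{\mu_n}(d_n)$. Choose $L_n\to\infty$ with $L_n^2W_nq_n\to0$, and let $N=\lceil L_nW_n\rceil$. Take independent random points $x_1,\dots,x_N$ with law $\mu_n$. Let $T$ be the number of pairs $i<j$ with $|x_i-x_j|<d_n$, and let
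\[
 S=\frac1{N(N-1)}\sum_{|x_i-x_j|\ge d_n}k(x_i-x_j)\ge0 .
\]
The expectation of $S+L_nT/N$ is at most $I_{\ge d_n}(\mu_n)+L_nNq_n=I_{\ge d_n}(\mu_n)+o(1)$. Fix an outcome that does not exceed the expectation. Then $T=O(N/L_n)$. Deleting one point from each pair counted by $T$ leaves a $d_n$-separated set of $(1-o(1))N$ points. As $k\ge0$, the average in Definition~\ref{def-N} for this set is at most $(1+o(1))S$, which is less than $V(E)+\epsilon$ for large $n$. Thus $N_E(d_n,\epsilon)\ge(1-o(1))L_nW_n$.
\end{proof}

The equilibrium measure $\nu$ of $E$ satisfies $k(d)Q_\nu(d)\le\iint_{|x-y|<d}k\,d\nu\,d\nu\to0$. Taking $\mu_n=\nu$ in the lemma, we get for every $\epsilon>0$
\begin{equation}\label{eq-base}
 k(d)=o\bigl(N_E(d,\epsilon)\bigr)\qquad(d\to0).
\end{equation}

The next lemma is our version of the transfer theorem of~\cite{KK}. Allowing $\kappa$ to be close to $2$ is what gives the constant in Theorem~\ref{thm-curve}.

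\begin{lemma}\label{lem-transfer}
Let $\kappa>2$ and $r_n\to0$. Suppose that finitely supported measures $\mu_n\in\Prob(E)$ converge weakly to $\mu$, and that $\limsup_nI_{\ge\kappa r_n}(\mu_n)\le I(\mu)<\infty$. For $x\in\supp\mu_n$ let $\sigma_{n,x}\in\Prob(\oB(x,r_n))$ satisfy $I(\sigma_{n,x})\le W_n$. Then the measures $\sigma_n=\int\sigma_{n,x}\,d\mu_n(x)$ satisfy
\[
 \limsup_nI(\sigma_n)\le I(\mu)+\limsup_nW_nQ_{\mu_n}(\kappa r_n).
\]
\end{lemma}

\begin{proof}
We have $I(\sigma_n)=\iint K_n\,d\mu_n\,d\mu_n$ with $K_n(x,y)=I(\sigma_{n,x},\sigma_{n,y})$. Fix $0<\delta<1/e$. By~\eqref{eq-pd}, $K_n\le W_n$, so the pairs with $|x-y|<\kappa r_n$ contribute at most $W_nQ_{\mu_n}(\kappa r_n)$. For $|x-y|>\delta$ we have $K_n(x,y)\le k(x-y)+o(1)$ uniformly, so these pairs contribute at most $I(\mu)+o(1)$.

For the remaining pairs, the supports of $\sigma_{n,x}$ and $\sigma_{n,y}$ are at distance at least $(1-2/\kappa)|x-y|$. Hence $K_n(x,y)\le Ck(x-y)$ with $C=C(\kappa,s)$. The function $k(x-y)\mathbf 1_{\{|x-y|>\delta\}}$ is lower semicontinuous on $E\times E$, and therefore
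\[
 \limsup_n\iint_{\kappa r_n\le|x-y|\le\delta}k\,d\mu_n\,d\mu_n
 \le I(\mu)-\iint_{|x-y|>\delta}k\,d\mu\,d\mu .
\]
The right side tends to $0$ with $\delta$.
\end{proof}

\begin{proposition}\label{prop-suff}
Let $d_n\to0$, and let $W_n\ge1$ satisfy $W_n=o(N_E(d_n,\epsilon))$ for every $\epsilon>0$. For $x\in E$ let $\sigma_{n,x}\in\Prob(\oB(x,2d_n))$ satisfy $I(\sigma_{n,x})\le W_n$. Then there are finite convex combinations $\sigma_n$ of the measures $\sigma_{n,x}$, $x\in E$, such that $\limsup_nI(\sigma_n)\le V(E)$.
\end{proposition}

\begin{proof}
Choose $\epsilon_n\to0$ so slowly that $W_n=o(N_E(d_n,\epsilon_n))$. Let $\mu_n$ be the normalized counting measure of a set that realizes $N_E(d_n,\epsilon_n)$. A ball of radius $6d_n$ contains at most $13^m$ points of this set. Hence
\[
 W_nQ_{\mu_n}(6d_n)\to0,\qquad I_{\ge6d_n}(\mu_n)\le V(E)+\epsilon_n .
\]
By~\eqref{eq-lsc}, every weak limit point of $(\mu_n)$ has energy $V(E)$. Apply Lemma~\ref{lem-transfer} with $r_n=2d_n$ and $\kappa=3$ along each weakly convergent subsequence.
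\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm-main}]
Discard the indices for which $\U(E,\alpha_n,d_n)$ is empty, and take any $F_n\in\U(E,\alpha_n,d_n)$. For large $n$ and every $x\in E$, \eqref{eq-pomm} provides $\sigma_{n,x}\in\Prob(F_n\cap\oB(x,2d_n))$ of energy at most $W_n=2A_n+\log(32/d_n)$. By~\eqref{eq-crit} and~\eqref{eq-base}, Proposition~\ref{prop-suff} applies and gives $\limsup_nV(F_n)\le V(E)$. With~\eqref{eq-usc}, this proves $V(F_n)\to V(E)$.
\end{proof}

\section{Necessity of the criterion}\label{sec-nec}

It is enough to test convergence on unions of small balls centered at a net in $E$.

\begin{proposition}\label{prop-nec}
Let $d_n\to0$ and $0<\rho_n=o(d_n)$. Let $Y_n$ be a maximal $d_n$-separated subset of $E$, and let $F_n=\bigcup_{y\in Y_n}\oB(y,\rho_n)$. Then $d_H(F_n,E)\le d_n$ for large $n$. If $V(F_n)\to V(E)$, then $k(2\rho_n)=o(N_E(d_n,\epsilon))$ for every $\epsilon>0$.
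\end{proposition}

\begin{proof}
The first claim follows from the maximality of $Y_n$. For large $n$ the balls are disjoint. Let $p_y$ be the mass that the equilibrium measure of $F_n$ gives to $\oB(y,\rho_n)$, and let $\mu_n=\sum_yp_y\delta_y\in\Prob(E)$. Then $Q_{\mu_n}(d_n)=\sum_yp_y^2$. Two points in the balls with centers $y\ne y'$ are at distance at most $(1+2\rho_n/d_n)|y-y'|$, so
\begin{equation}\label{eq-split}
 V(F_n)\ge k(2\rho_n)\,Q_{\mu_n}(d_n)+(1-o(1))\,I_{\ge d_n}(\mu_n)-o(1).
\end{equation}
In particular $Q_{\mu_n}(d_n)\to0$. By~\eqref{eq-lsc} and weak compactness, $\liminf_nI_{\ge d_n}(\mu_n)\ge V(E)$. Since $V(F_n)\to V(E)$, inequality~\eqref{eq-split} now forces $I_{\ge d_n}(\mu_n)\to V(E)$ and $k(2\rho_n)Q_{\mu_n}(d_n)\to0$. Lemma~\ref{lem-sample} completes the proof.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm-main}]
Suppose that $M_E(\alpha_n,d_n)\to0$, but $A_n\ge cN_E(d_n,\epsilon)$ along a subsequence, for some $c,\epsilon>0$. We pass to this subsequence. By~\eqref{eq-base}, $A_n/\log(1/d_n)\to\infty$, so $\alpha_n=o(d_n)$. Let $F_n$ be as in Proposition~\ref{prop-nec} with $\rho_n=\alpha_n$. For large $n$ we have $\diam F_n\le1$. If $a\in F_n$ and $r\le1$, the ball containing $a$ has a point at distance exactly $\alpha_nr$ from $a$. Thus $F_n\in\U(E,\alpha_n,d_n)$, and so $V(F_n)\to V(E)$. The proposition gives $A_n-\log2=o(N_E(d_n,\epsilon))$, a contradiction.
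\end{proof}

\section{Continua, regular sets, and curves}\label{sec-curves}

\begin{proposition}\label{prop-reg}
Let $q>s$ and $L>0$. Suppose that for all sufficiently small $h$ and all $a\in E$ there is $\sigma\in\Prob(E\cap\oB(a,h))$ with $\sigma(B(x,r))\le L(r/h)^q$ for all $x\in\R^m$, $r>0$. Then $\liminf_{d\to0}d^qN_E(d,\epsilon)>0$ for every $\epsilon>0$.
\end{proposition}

\begin{proof}
Such a measure satisfies $I(\sigma)\le k(h)+\int_0^hL(r/h)^q|k'(r)|\,dr\le Ck(h)$ for small $h$. By~\eqref{eq-base} and Proposition~\ref{prop-suff}, some finite convex combination $\mu\in\Prob(E)$ of these measures has $I(\mu)<V(E)+\epsilon$. It also satisfies $Q_\mu(r)=O(r^q)$. If $d_n^qN_E(d_n,\epsilon)\to0$ for some $d_n\to0$, then Lemma~\ref{lem-sample} with $\mu_n=\mu$ and $W_n=N_E(d_n,\epsilon)$ gives $W_n=o(W_n)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
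If $E$ is Ahlfors $q$-regular, normalized restrictions of $\mathcal H^q$ satisfy the hypothesis of Proposition~\ref{prop-reg}, and a $d$-separated subset has $O(d^{-q})$ points. So $N_E(d,\epsilon)\asymp d^{-q}$ for each $\epsilon$, and Theorem~\ref{thm-main} gives (b).

Let $E$ be a continuum, $a\in E$, and $2h\le\diam E$. The $1$-Lipschitz map $x\mapsto|x-a|$ sends $E\cap\oB(a,h)$ onto $[0,h]$. Hence the uniform distribution on $[0,h]$ is the image of some $\sigma\in\Prob(E\cap\oB(a,h))$, and
\begin{equation}\label{eq-cont}
 \sigma(B(x,r))\le2r/h .
\end{equation}
Thus Proposition~\ref{prop-reg} applies with $q=1$. The same map shows that $\mathcal H^1(E\cap B(a,d/2))\ge d/2$ for small $d$, so $N_E(d,\epsilon)\le2\mathcal H^1(E)/d$. Theorem~\ref{thm-main} now gives (a).
\end{proof}

The constant $4$ in Theorem~\ref{thm-curve} has a simple origin. An extremal set consists of clusters spaced $2d$ apart, and each cluster is a Cantor set of energy about $2A$.

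\begin{proof}[Proof of Theorem~\ref{thm-curve}]
Let $\gamma\colon[0,\ell]\to E$ be the arclength parametrization. We regard densities as functions on $[0,\ell]$.

\emph{Upper bound.} Let $F_n\in\U(E,\alpha_n,d_n)$, let $0<\eta<1/4$, and let $f$ be a density for which the functional in~\eqref{eq-curve} is finite. By Egorov's theorem there are a compact set $S\subset(0,\ell)$ of almost full measure and $\delta>0$ such that $|\gamma'|=1$ on $S$ and
\begin{equation}\label{eq-egorov}
 |\gamma(v)-\gamma(u)-\gamma'(u)(v-u)|\le\eta|v-u|\qquad(u\in S,\ |v-u|\le\delta).
\end{equation}
Replacing $f$ by its normalized restriction to $S$ multiplies the functional by at most $(\int_Sf)^{-2}$, which is as close to $1$ as we wish. So we may assume that $f=0$ off $S$.

Divide $\R$ into intervals of length $\tau_n=(2+4\eta)d_n/(1-2\eta)$. Let $P_i$ be those that meet $S$, with midpoints $v_i$, and put $x_i=\gamma(v_i)$ and $p_i=\int_{P_i}f$. If $|v_i-v_j|\le\delta/2$, then~\eqref{eq-egorov} with $u\in P_i\cap S$ gives $|x_i-x_j|\ge(1-2\eta)|v_i-v_j|$. For the other pairs, $|x_i-x_j|$ is bounded below independently of large $n$, because $\gamma$ is injective on $(0,\ell)$. Hence the points $x_i$ are $(2+4\eta)d_n$-separated for large $n$.

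Let $r_n=(1+\eta)d_n$, $\kappa=(2+4\eta)/(1+\eta)>2$, and $\mu_n=\sum_ip_i\delta_{x_i}$. Then $\mu_n\to f\,ds$ weakly, and
\[
 Q_{\mu_n}(\kappa r_n)=\sum_ip_i^2\le\tau_n\int f^2 .
\]
For $u\in P_i$, $v\in P_j$, $i\ne j$, we have $|\gamma(u)-\gamma(v)|\le|x_i-x_j|+\tau_n\le3|x_i-x_j|$. So $I_{\ge\kappa r_n}(\mu_n)\to I(f\,ds)$ by dominated convergence. By~\eqref{eq-pomm}, each set $F_n\cap\oB(x_i,r_n)$ carries a probability measure of energy at most $W_n=2A_n+\log(32/(\eta d_n))$. Lemma~\ref{lem-transfer} yields
\[
 \limsup_nV(F_n)\le I(f\,ds)+2\lambda\,\frac{2+4\eta}{1-2\eta}\int f^2 .
\]
As $\eta$ and $f$ were arbitrary, the upper bound follows.

\emph{Lower bound.} Let $b=2\alpha_n$; for large $n$ we have $b\le d_n\le1/4$. Let $\Gamma\subset[0,b]$ be the symmetric Cantor set whose level $j\ge0$ consists of $2^j$ intervals of length $b^{j+1}$, placed on a coordinate axis. If $a\in\Gamma$ and $b^{j+1}\le r\le b^j$, the farther endpoint of the level $j$ interval containing $a$ is at distance between $b^{j+1}/2\ge\alpha_nr$ and $r$ from $a$. This covers all $0<r\le1$. Two independent points with law $\sigma\in\Prob(\Gamma)$ lie in a common interval of level $j$ with probability at least $2^{-j}$. Therefore
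\[
 V(\Gamma)\ge\sum_{j\ge0}2^{-j}\log\frac1b=2A_n-\log4 .
\]

Now divide $[0,\ell]$ into $\lceil\ell/(2d_n)\rceil$ intervals $P_i$ of equal length $\tau_n\le2d_n$, so that $\tau_n/d_n\to2$. Let $x_i$ be the images of their midpoints, and let $F_n=\bigcup_i(x_i+\Gamma)$. Then $\diam F_n\le1$, and so $F_n\in\U(E,\alpha_n,d_n)$. Write the equilibrium measure of $F_n$ as a convex combination $\nu_n=\sum_ip_i\sigma_i$ with $\sigma_i\in\Prob(x_i+\Gamma)$, and let $f_n=p_i/\tau_n$ on $P_i$. For every $L>0$,
\[
 V(F_n)\ge\iint\min(k,L)\,d\nu_n\,d\nu_n+(2A_n-\log4-L)\,\tau_n\int f_n^2 .
\]
Along any subsequence on which $V(F_n)$ has a finite limit, $(f_n)$ is bounded in $L^2$. After passing to a further subsequence, $f_n$ converges weakly in $L^2$ to a density $f$, and then $\nu_n\to f\,ds$ weakly. Letting $n\to\infty$ and then $L\to\infty$, we see that the limit of $V(F_n)$ is at least $I(f\,ds)+4\lambda\int f^2$.
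\end{proof}

\section{Rates of convergence in the plane}\label{sec-plane}

In this section $m=2$, the kernel is logarithmic, and $C$ denotes absolute constants. Integrals with no indicated measure are taken with respect to area. We write $U^\tau$ for the logarithmic potential of $\tau$ and $\|v\|^2=\frac1{2\pi}\int_\C|\nabla v|^2$.

We recall some standard facts~\cite{Landkof,Ransford}. If $\tau$ is a difference of two compactly supported probability measures of finite energy, then $I(\tau)=\|U^\tau\|^2$. Moreover,
\begin{equation}\label{eq-cs}
 \Bigl|\int v\,d\tau\Bigr|\le\|v\|\,I(\tau)^{1/2}
\end{equation}
if $v\in W^{1,2}$ is continuous with compact support, or if $v$ is a constant plus the potential of another such difference. Let $K$ be uniformly perfect, with equilibrium measure $\nu_K$. Its Green function $g_K=V(K)-U^{\nu_K}$ is continuous, nonnegative, locally in $W^{1,2}$, and zero on $K$, and its Laplacian is $2\pi\nu_K$. For two such sets,
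\begin{equation}\label{eq-green}
 V(F)-V(K)=\int g_F\,d\nu_K-\int g_K\,d\nu_F,\qquad
 \|g_F-g_K\|^2=\int g_F\,d\nu_K+\int g_K\,d\nu_F .
\end{equation}
Both identities follow from $\int g_F\,d\nu_K=V(F)-I(\nu_F,\nu_K)$. When $F\subset K$, the integral of $g_K$ vanishes.

The next lemma is a form of Maz'ya's capacitary Poincar\'e inequality~\cite{Mazya}.

\begin{lemma}\label{lem-poincare}
Let $E,F\subset\C$ be compact, $h>0$, and $w\ge1$. Suppose that $V(F\cap\oB(a,h))\le w+\log(1/h)$ for all $a\in E$. If $v\in W^{1,2}_{\mathrm{loc}}(\C)$ is continuous and vanishes on $F$, then
\[
 \int_{E^h}v^2\le Cwh^2\int_{E^{2h}}|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
By scaling, let $h=1$. Fix $a\in E$, and let $\bar v$ be the mean of $v$ over $B=B(a,2)$. Let $\chi$ be a standard cutoff function supported in $B$ and equal to $1$ on $\oB(a,1)$. The ordinary Poincar\'e inequality gives $\|\chi(v-\bar v)\|^2\le C\int_B|\nabla v|^2$.

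Let $\tau$ be the equilibrium measure of $F\cap\oB(a,1)$ minus the normalized arclength on $\partial B$. Then $I(\tau)\le w+\log2$ and $\int\chi(v-\bar v)\,d\tau=-\bar v$. By~\eqref{eq-cs}, $\bar v^2\le Cw\int_B|\nabla v|^2$, and hence $\int_Bv^2\le Cw\int_B|\nabla v|^2$. Sum over the points $a$ of a maximal $1$-separated subset of $E$. The corresponding disks cover $E^1$, lie in $E^2$, and have bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rate}]
Write $K=E^d$, $\Delta=\Delta_E(d)$, and $J=J_E(\alpha,d)$. The set $K$ is a union of disks of radius $d$, so it is uniformly perfect.

\emph{Upper bound.} Let $F\in\U(E,\alpha,d)$ and $u=g_F-g_K$. Since $F\subset K$, the function $u$ vanishes on $F$, and~\eqref{eq-green} gives
\[
 V(F)-V(K)=\|u\|^2=\int u\,d\nu_K .
\]
We have $d\le\diam F$. By~\eqref{eq-pomm}, Lemma~\ref{lem-poincare} applies with $h=2d$ and $w=2A+\log64\le8A$. Thus $\int_Ku^2\le CAd^2\|u\|^2$. Let $f\in L^2$ be a probability density on $K$. Then $I(\nu_K-f)=I(f)-V(K)$, because $U^{\nu_K}=V(K)$ on $K$. By~\eqref{eq-cs},
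\[
 \|u\|^2=\int u\,d(\nu_K-f)+\int uf
 \le\|u\|\bigl(I(f)-V(K)\bigr)^{1/2}+C\|u\|\Bigl(Ad^2\int f^2\Bigr)^{1/2}.
\]
Therefore $0\le V(F)-V(K)\le CJ$, and $|V(F)-V(E)|\le\Delta+CJ$.

\emph{Lower bound.} Let $\eta=\alpha^{1/4}\le1/10$ and $\rho=\eta d$. We first show that a compact set $F$ with $d_H(F,E)\le d$ is $\alpha$-uniformly perfect whenever it is a union of closed disks of radius at least $\rho$. Let $a\in F$ and $0<r\le\diam F$. If $\alpha r\le\rho$, a disk containing $a$ supplies the required point.

Otherwise $d<\eta^3r$. Take $F_0\in\U(E,\eta^2,d)$. Then $d_H(F,F_0)\le2d$ and $\diam F_0\ge r/2$. Choose $a_0\in F_0$ within $2d$ of $a$, then $b_0\in F_0$ with $\eta^2r/2\le|a_0-b_0|\le r/2$, and then $b\in F$ within $2d$ of $b_0$. As required,
\[
 \alpha r\le(\eta^2/2-4\eta^3)r\le|a-b|\le r/2+4d\le r .
\]
In particular $K\in\U(E,\alpha,d)$, which gives $M_E(\alpha,d)\ge\Delta$.

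Next let $Y$ be a maximal $d$-separated subset of $E$. The set $F=\bigcup_{y\in Y}\oB(y,\rho)$ also belongs to $\U(E,\alpha,d)$. Let $\sigma_y$ be the restriction of $\nu_F$ to $\oB(y,\rho)$, and let $p_y$ be its mass. For $d/4\le r\le d/2$, let $\sigma_{y,r}$ be the balayage of $\sigma_y$ onto $\partial B(y,r)$, and let $\mu_r=\sum_y\sigma_{y,r}$.

The potential of $\sigma_y-\sigma_{y,r}$ vanishes outside $B(y,r)$, and inside this disk it is the Green potential of $\sigma_y$. The disks $B(y,r)$ are disjoint, so the measures $\sigma_y-\sigma_{y,r}$ have zero mutual energy with each other and with $\mu_r$. The least Green energy in $B(y,r)$ of a probability measure on $\oB(y,\rho)$ is $\log(r/\rho)\ge A/4-\log4\ge A/12$. Hence
\[
 V(F)=I(\mu_r)+\sum_yI(\sigma_y-\sigma_{y,r})\ge I(\mu_r)+\frac A{12}\sum_yp_y^2 .
\]
By~\eqref{eq-pd}, this lower bound remains true when $\mu_r$ is replaced by its average over $r\in[d/4,d/2]$. The Poisson formula shows that this average has a density $f$, supported in $\bigcup_y\oB(y,d/2)\subset K$, with $f\le Cp_y/d^2$ on $B(y,d/2)$. Thus $d^2\int f^2\le C\sum_yp_y^2$. Since $I(f)\ge V(K)$, we conclude that
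\[
 J\le C\bigl(V(F)-V(K)\bigr)\le C\bigl(M_E(\alpha,d)+\Delta\bigr)\le2CM_E(\alpha,d).\qedhere
\]
\end{proof}

For a continuum, $M_E$ is controlled on both sides by the Dirichlet integral
\[
 D_E(h)=\int_{E^h}|\nabla g_E|^2 .
\]

\begin{proposition}\label{prop-dirichlet}
If $E\subset\C$ is a continuum of diameter $1$ and $dA\le1/48$, then
\[
 \frac1{2\pi}D_E(d)\le\Delta_E(d)\le M_E(\alpha,d)\le CD_E(48dA).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq-green}, $\Delta_E(d)=\|g_E-g_{E^d}\|^2$. Since $\nabla g_{E^d}=0$ almost everywhere on $E^d$, the first inequality follows. The second holds because $E^d$ is a continuum.

Let $F\in\U(E,\alpha,d)$, $N=\lceil A\rceil\le3A$, and $h=8Nd\le1/2$. We claim that $F$ is as thick as a continuum at the scale $h$. Given $a\in E$, choose $x_j\in E$ with $|x_j-a|=6jd$ for $1\le j\le N$. By~\eqref{eq-pomm} there are $\sigma_j\in\Prob(F\cap\oB(x_j,2d))$ with $I(\sigma_j)\le2A+\log(32/d)$. Their supports lie in $\oB(a,h)$, at mutual distances at least $2|i-j|d$. Using their average as a test measure, we get
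\[
 V\bigl(F\cap\oB(a,h)\bigr)\le\log\frac1{Nd}+\frac{2A+\log(32N)}N+\frac1{N^2}\sum_{i\ne j}\log\frac N{2|i-j|}
 \le\log\frac1h+C .
\]
By~\eqref{eq-cont}, the same final bound holds with $E$ in place of $F$. So Lemma~\ref{lem-poincare} applies to both $g_F$ and $g_E$, with $w$ an absolute constant.

Let $X$ and $Y$ be the norms of $\nabla g_E$ and $\nabla g_F$ in $L^2(E^{2h})$. Take a $(2/h)$-Lipschitz function $0\le\chi\le1$ that equals $1$ on $E^{h/2}\supset E\cup F$ and vanishes off $E^h$. By the lemma,
\[
 2\pi\int g_F\,d\nu_E=-\int\nabla(\chi g_F)\cdot\nabla g_E\le CXY,
\]
and in the same way $\int g_E\,d\nu_F\le CXY$. For $u=g_F-g_E$, \eqref{eq-green} now gives
\[
 \|u\|^2\le CXY\le CX\bigl(X+\sqrt{2\pi}\,\|u\|\bigr).
\]
Hence $\|u\|^2\le CX^2=CD_E(2h)$. Finally, $|V(F)-V(E)|\le\|u\|^2$ by~\eqref{eq-green}, and $2h\le48dA$.
\end{proof}

The definition of $\mathcal B$ allows constants that depend on the map. A category argument removes this dependence. Let $R=\{1<|z|\le8\}$.

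\begin{lemma}\label{lem-baire}
If $0<\theta<\theta_*$, then every univalent function $\psi(z)=z+O(1/z)$ on $\{|z|>1\}$ satisfies
\[
 \int_R\bigl((|z|-1)|\psi'(z)|\bigr)^{-\theta}\le C_\theta .
\]
\end{lemma}

\begin{proof}
The functional $\Phi(\phi)=\int_\D((1-|\zeta|)|\phi'(\zeta)|)^{-\theta}$ is finite on $\mathcal S$, because $\theta+\beta_\phi(-\theta)<1$. By Fatou's lemma it is lower semicontinuous on the compact metric space $\mathcal S$. By Baire's theorem it is bounded on a nonempty open set $O\subset\mathcal S$. Using the dilations $\phi(r\zeta)/r$, we find $\phi_0\in O$ with bounded derivative.

Let $T(\xi)=(\xi-1)/(\xi+1)$ and $\delta>0$. The function $\zeta(z)=T(\delta(z-1/z))$ maps $\{|z|>1,\ \operatorname{Re}z>0\}$ conformally onto $\D$. The values omitted by $\psi$ lie in $\oB(0,2)$, so $|\psi(z)-z|\le3$ by the maximum principle. Hence the formula
\[
 \omega(\zeta(z))=T\bigl(\delta(\psi(z)+3)\bigr)
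\]
defines a univalent map $\omega\colon\D\to\D$. Since $|T'|\le2$ in the right half-plane, $|\omega(\zeta)-\zeta|\le14\delta$. We can therefore fix $\delta$, independently of $\psi$, so that $|(\phi_0\circ\omega)'(0)|\ge1/2$ and the affine normalization $\phi\in\mathcal S$ of $\phi_0\circ\omega$ belongs to $O$.

On the part of $R$ where $|\arg z|\le\pi/4$ we have
\[
 |\zeta'(z)|\asymp1,\qquad 1-|\zeta(z)|\lesssim|z|-1,\qquad|\phi'(\zeta(z))|\lesssim|\psi'(z)|,
\]
with constants independent of $\psi$. So the integral over this part is at most a constant times $\sup_O\Phi$. Applying this to rotations of $\psi$ covers the rest of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-holder}]
Let $E$ be a continuum of diameter $1$. Let $\psi(z)=cz+O(1)$ map $\{|z|>1\}$ conformally onto the unbounded component of $\C\setminus E$, where $c=\capc E\in[1/4,1]$. Then $g_E(\psi(z))=\log|z|$. Put $w(z)=(|z|-1)|\psi'(z)|$. Koebe's one-quarter theorem and the Harnack estimate $|\nabla g_E|\le2g_E/\dist(\cdot,E)$ give
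\[
 w(z)/4\le\dist(\psi(z),E)\le16\,w(z),\qquad z\in R .
\]
On $E^1$ we have $g_E\le V(E)+\log2\le\log8$. Also, $\nabla g_E=0$ almost everywhere on $\{g_E=0\}$. By conformal invariance, for $h\le1$ the number $D_E(h)$ is thus the integral of $|z|^{-2}$ over $\{z\in R\colon\dist(\psi(z),E)\le h\}$. It follows that
\begin{equation}\label{eq-area}
 \tfrac1{64}\operatorname{area}\{z\in R\colon w\le h/16\}\le D_E(h)\le\operatorname{area}\{z\in R\colon w\le4h\}.
\end{equation}

If $\theta<\theta_*$, Lemma~\ref{lem-baire}, applied to a translate of $\psi/c$, and Chebyshev's inequality give $D_E(h)\le C_\theta h^\theta$. The first assertion follows from Proposition~\ref{prop-dirichlet}.

Let $\theta>\theta_*$. Choose $t\in(\theta_*,\theta)$ and $\phi\in\mathcal S$ with $\beta_\phi(-t)>1-t$. Let $E$ be the continuum omitted by $\psi(z)=c/\phi(1/z)$, where $c>0$ is chosen so that $\diam E=1$. Suppose that $\Delta_E(d)=O(d^\theta)$. By Proposition~\ref{prop-dirichlet} and~\eqref{eq-area}, $\operatorname{area}\{z\in R\colon w\le h\}=O(h^\theta)$, so $\int_Rw^{-t}<\infty$. The growth estimate $|\phi(\zeta)|\ge|\zeta|/4$ implies $|\psi'(1/\zeta)|\le16c\,|\phi'(\zeta)|$, and therefore
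\[
 \int_{1/8}^1(1-r)^{-t}H(r)\,dr<\infty,\qquad H(r)=\int_0^{2\pi}|\phi'(re^{iu})|^{-t}\,du .
\]
The function $H$ is nondecreasing, since $|\phi'|^{-t}$ is subharmonic. Hence $(1-r)^{1-t}H(r)$ is bounded. This means $\beta_\phi(-t)\le1-t$, a contradiction.
\end{proof}

\section{Riesz capacity}\label{sec-riesz}

Let $0<s<m$ and $k(x)=|x|^{-s}$, and let $C_s(F)=1/V(F)$. We write $N^s_E$ for the number in Definition~\ref{def-N} formed with this kernel. In place of uniform perfectness we impose a local capacity bound: $\U_s(E,c,d)$ is the family of nonempty compact sets $F$ such that $d_H(F,E)\le d$ and
\[
 C_s\bigl(F\cap\oB(a,d)\bigr)\ge c\,d^s\qquad\text{for all }a\in F .
\]
By \cite[Corollary 6.1]{KK}, capacities converge along these families as $d\to0$ when $c$ is fixed. The following theorem tells exactly how fast $c$ may decay.

\begin{theorem}\label{thm-riesz}
Let $E\subset\R^m$ be compact with $C_s(E)>0$, let $d_n\to0$, and let $c_n>0$. Then
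\[
 \sup\bigl\{|C_s(F)-C_s(E)|\colon F\in\U_s(E,c_n,d_n)\bigr\}\to0
\]
if and only if $c_n^{-1}d_n^{-s}=o(N_E^s(d_n,\epsilon))$ for every $\epsilon>0$. If $E$ is Ahlfors $q$-regular with $q>s$, this condition is equivalent to $d_n^{q-s}=o(c_n)$.
\end{theorem}

\begin{proof}
Let $W_n=c_n^{-1}d_n^{-s}$. If $F_n\in\U_s(E,c_n,d_n)$ and $x\in E$, then $F_n\cap\oB(x,2d_n)$ carries a probability measure of energy at most $W_n$. Sufficiency follows from~\eqref{eq-usc} and Proposition~\ref{prop-suff}, applied with $\max(W_n,1)$.

Conversely, suppose that $W_n/N_E^s(d_n,\epsilon)$ is bounded away from $0$ along a subsequence, and pass to it. By~\eqref{eq-base}, $c_n\to0$. Define $\rho_n$ by $C_s(\oB(0,\rho_n))=c_nd_n^s$. Then $\rho_n=o(d_n)$, and $k(2\rho_n)$ is a constant multiple of $W_n$. For large $n$ the sets $F_n$ of Proposition~\ref{prop-nec} belong to $\U_s(E,c_n,d_n)$, because the ball of $F_n$ that contains $a$ lies in $\oB(a,d_n)$. By that proposition, $C_s(F_n)$ does not tend to $C_s(E)$.

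If $E$ is Ahlfors $q$-regular with $q>s$, then $N_E^s(d,\epsilon)\asymp d^{-q}$ by Proposition~\ref{prop-reg}, as in the proof of Corollary~\ref{cor-main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aseev} V. V. Aseev, \emph{Continuity of conformal capacity for condensers with uniformly perfect plates}, Siberian Math. J. \textbf{40} (1999).

\bibitem{AL} V. V. Aseev and O. A. Lazareva, \emph{On the continuity of the reduced modulus and the transfinite diameter}, Russian Math. (Iz. VUZ) \textbf{50} (2006).

\bibitem{Bertola} M. Bertola, \emph{The generalized Chebotarev problem in higher genus}, arXiv:2508.04661.

\bibitem{BIPS} I. Binder, O. Ivrii, I. Prause, and S. Smirnov, \emph{Brennan's conjecture and the universal integral means spectrum}, arXiv:2610.23853.

\bibitem{BHS} S. V. Borodachov, D. P. Hardin, and E. B. Saff, \emph{Discrete energy on rectifiable sets}, Springer, 2019.

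\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997, 45--93.

\bibitem{KK1} S. Kalmykov and L. V. Kovalev, \emph{Continuity of logarithmic capacity}, arXiv:2105.09771.

\bibitem{KK} S. Kalmykov and L. V. Kovalev, \emph{Hausdorff continuity of logarithmic and Riesz capacities}, arXiv:2611.20215.

\bibitem{Kayumov} I. Kayumov, \emph{Lower estimate for the integral means spectrum for $p=-1$}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1005--1007.

\bibitem{KQ} V. Kleptsyn and F. Quintino, \emph{Phase transition of capacity for the uniform $G_\delta$-sets}, arXiv:1910.07653.

\bibitem{Landkof} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem{Makarov} N. G. Makarov, \emph{Fine structure of harmonic measure}, St. Petersburg Math. J. \textbf{10} (1999), 217--268.

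\bibitem{Mazya} V. Maz'ya, \emph{Sobolev spaces}, 2nd ed., Springer, 2011.

\bibitem{OpenAI} OpenAI, \emph{Brennan's conjecture and sharp inverse-square integral means} and \emph{A strict inverse-first-power bound for univalent functions}, preprints, 2026, \texttt{github.com/openai/math}.

\bibitem{Pommerenke} Ch. Pommerenke, \emph{Uniformly perfect sets and the Poincar\'e metric}, Arch. Math. \textbf{32} (1979), 192--199.

\bibitem{Ransford} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
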